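\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\bM}{\mathbf M}
\newcommand{\bn}{\mathbf n}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\sP}{\mathsf P}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sK}{\mathsf K}
\newcommand{\eps}{\varepsilon}
\newcommand{\fin}{f^{\rm in}}
\newcommand{\la}{\langle}
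\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Op}{\operatorname{Op}}

\title{Validity and failure of the hydrodynamic limit\\ for swarming by curvature control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the curvature-control model, self-propelled agents align with their neighbors by acting on the curvature of their paths. Degond, Diez and Frouvelle showed formally that its hydrodynamic limit is the ``self-organized hydrodynamic'' (SOH) system. We study when this limit really takes place. For analytic data, possibly ill-prepared, we prove it with rate $\eps$ on a short time interval, in every dimension $n\ge2$ and for all parameters. For $C^\infty$ data, the answer depends on the spectrum of the uniform flock. If the flock is strictly stable, the limit holds as long as the SOH solution is smooth. If it is unstable, the limit fails in all Sobolev and Gevrey classes. Both cases occur in every dimension. In particular, for local interactions and small noise, long waves are unstable whenever the relaxation rate is less than $(\sqrt{17}-1\cdot 3)/4$. Hence the formal limit cannot be justified for all smooth data and all parameters.
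\end{abstract}

\noindent{\bf Key words:} kinetic equation, hydrodynamic limit, generalized collision invariant, initial layer, symmetrizer, negative viscosity, nonlinear instability

\medskip\noindent{\bf AMS Subject classification:} 35Q84, 35Q92, 35B25, 35B35, 35H10, 82C40, 92D50

\section{Introduction}

Fluid equations for flocks and schools are useful insofar as they reflect the behavior of the agents. For the Vicsek model \cite{Vicsek}, the passage from the kinetic to the fluid level was made in \cite{DM08}. Momentum is not conserved there, and the velocity equation is found by means of generalized collision invariants (GCI). The result is the self-organized hydrodynamic (SOH) system.

The curvature-control model adds inertia to the alignment rule: an agent acts on the derivative of its velocity rather than on the velocity itself. The model originates in observations of fish \cite{Gautrais}. It was formulated for interacting agents in dimension two in \cite{DM11}, in dimension three in \cite{Cavagna}, and in any dimension by Degond, Diez and Frouvelle \cite{DDF}. The main theorem of \cite{DDF} states that \emph{if} the solutions of the kinetic curvature-control (KCC) model converge smoothly in the hydrodynamic scaling, then their limit is governed by the SOH system. It also identifies the coefficients. A proof of convergence is listed there as an open problem.

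The closest rigorous results concern models without inertia. Jiang, Xiong and Zhang \cite{JXZ} consider the Vicsek equation in dimensions two and three, within a class of solutions whose current is prescribed to be that of the limit. Jiang, Luo and Zhang \cite{JLZ} treat a Cucker--Smale type equation in dimension three, for well-prepared data and under a lower bound on the self-propulsion coefficient. Both works use the coercivity of a diffusion in velocity, which the KCC model lacks. We know of no convergence result for the KCC model in any dimension. In the physics literature, instabilities due to orientational inertia were found in a moment closure by Yang and Marchetti \cite{YM}, and in a model with non-mutual torques by Dadhichi et al.\ \cite{Dadhichi}.

One would like to prove the limit for all smooth data and all parameters. We show that this statement is false, and we establish what replaces it. The situation resembles the quasineutral limit of plasmas, which holds for analytic data \cite{Grenier}, holds for Sobolev data under a Penrose condition \cite{HKR}, and fails near unstable profiles \cite{HKH}. Our contributions are

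\smallskip\noindent
- a proof of the limit for analytic data, in all dimensions and for all parameters, including the initial layer and the nonlocal interaction;

\smallskip\noindent
- a proof of the limit for smooth data on the whole interval of smoothness of the SOH solution, under a spectral stability condition;

\smallskip\noindent
- a proof that spectral instability destroys the limit, in some cases for a single datum which is in local equilibrium and belongs to every Gevrey class;

\smallskip\noindent
- the identification of stable and unstable parameters, with an explicit threshold at small noise.

\smallskip
Several tools are classical. Analytic data were used for the Boltzmann equation in \cite{Nishida,UA}. Hilbert expansions with a remainder and with initial layers are found in \cite{Caflisch,Lachowicz}. The low-frequency part of our symmetrizer is a compensator in the sense of \cite{SK}, and the role of stable viscosity matrices goes back to \cite{MP}. The interpretation of GCI as the kernel of an adjoint linearized operator comes from \cite{ABCD}.

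The paper is organized as follows. Section \ref{sec:main} presents the model and the results. The collision operator is studied in Section \ref{sec:coll}. Convergence is proved in Section \ref{sec:ana} for analytic data and in Section \ref{sec:smooth} for smooth data. Section \ref{sec:fail} deals with the failure of the limit, and Section \ref{sec:param} with the parameter ranges. Open questions are collected in Section \ref{sec:conc}, and an auxiliary estimate is proved in Appendix \ref{app}.

\section{The kinetic model and the main results}\label{sec:main}

In this section, we recall the KCC model, fix the function spaces and state the theorems.

\subsection{The KCC and SOH models}

Let $n\ge2$ and $M=\{(v,\kappa)\in\R^{2n}:|v|=1,\ v\cdot\kappa=0\}$. The volume $d\alpha$ on $M$ is the surface measure in $v$ times the Lebesgue measure in $\kappa\in v^\perp$. We write $\nabla_\kappa$ for the gradient along the fiber, and $\kappa\cdot\nabla_v$ for the generator of the geodesic flow $\dot v=\kappa$, $\dot\kappa=-|\kappa|^2v$. The position $x$ lies in $\T^n=(\R/2\pi\mathbb Z)^n$, which carries its normalized measure.

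The normalized model of \cite{DDF} involves a relaxation rate $\nu>0$, a noise $D>0$, a sensing radius $R$ and a scale parameter $\eps$. We divide $\kappa$ by $\sqrt{D/\nu}$ and rename $\eps\sqrt{\nu/D}$ and $R\sqrt{D/\nu}$ as $\eps$ and $R$. With
$$\beta=\nu^2/D,\qquad \gamma=(\nu^3/D)^{1/2}=\sqrt{\nu\beta},$$
the model reads
\begin{equation}\label{KCC}
\eps(\partial_tf+v\cdot\nabla_xf)=Af+B(\cJ_f)f,\qquad \cJ_f=\bn(K_\eps J_f),\qquad f|_{t=0}=\fin,
\end{equation}
where $J_f=\int_Mvf\,d\alpha$, $\bn(J)=J/|J|$, and
$$Af=-\kappa\cdot\nabla_vf+\gamma\nabla_\kappa\cdot(\nabla_\kappa f+\kappa f),\qquad B(e)f=-\beta P_{v^\perp}e\cdot\nabla_\kappa f .$$
The operator $K_\eps$ is given by $K_\eps J(x)=\int K(|y|)J(x-\eps Ry)\,dy$, where $K(|y|)$ is a compactly supported probability density. Its symbol is $m(\eps\xi)$, with
$$m(k)=\int K(|y|)\cos(Rk\cdot y)\,dy=1-\sigma_KR^2|k|^2+O(R^4|k|^4),\qquad\sigma_K>0 .$$
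We allow all $R\ge0$. \textbf{The case $R=0$ is the local model of the main theorem of \cite{DDF}.}

The collision operator is $Q(f)=Af+B(\bn(J_f))f$. Its equilibria are
$$E(p)=\rho\bM_u,\qquad p=\rho u\in\R^n\setminus\{0\},\quad |u|=1,\qquad \bM_u=Z^{-1}e^{\beta u\cdot v-|\kappa|^2/2},$$
where $\int\bM_u\,d\alpha=1$ and $\int v\bM_u\,d\alpha=c_1u$ with $c_1>0$. The SOH system is
\begin{equation}\label{SOH}
\partial_t\rho+\nabla_x\cdot(c_1\rho u)=0,\qquad \rho\big(\partial_tu+c_2(u\cdot\nabla_x)u\big)+\beta^{-1}P_{u^\perp}\nabla_x\rho=0 .
\end{equation}
The coefficient $c_2$ is that of \cite{DDF}; it is recalled in \eqref{c2}.

\subsection{Function spaces and spectral conditions}

Let $\bM_0$ be the probability density proportional to $e^{-|\kappa|^2/2}$. We set
$$H=L^2(M,\bM_0^{-1}d\alpha),\qquad |f|_1=\|\bM_0\nabla_\kappa(f/\bM_0)\|_H,\qquad \|f\|_V^2=\|f\|_H^2+|f|_1^2,$$
and let $V\subset H\subset V'$ be the corresponding spaces, complexified when needed. A solution of \eqref{KCC} is a function in $C_tH^s_x(H)\cap L^2_tH^s_x(V)$, $s>n/2$, such that $K_\eps J_f$ does not vanish.

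Let $\Phi_\tau$ be the flow of $\partial_\tau f=Q(f)$ in $H$. We denote by $\cO$ the set of real $f$ for which $\Phi_\tau f$ is defined for all $\tau\geq0$ and converges to an equilibrium, and we write this equilibrium $E(\Theta(f))$. By Lemma \ref{lem:flow}, $\cO$ is open and $\Theta$ is analytic. The set $\cO$ contains all equilibria, and $\Theta(E(p))=p$.

Linearizing \eqref{KCC} at a constant state $\rho\bM_u$, on perturbations $e^{ik\cdot x/\eps}f$, gives the operator
\begin{equation}\label{Luk}
L_{u,k}f=Af-ik\cdot v\,f+B(u)f+c_1^{-1}m(k)B(P_{u^\perp}J_f)\bM_u .
\end{equation}
It has compact resolvent. We consider the following two conditions, which by rotation invariance depend only on $n$, $\nu$, $D$, $R$ and $K$.
\begin{itemize}
\item[(S)] There is $c>0$ such that every eigenvalue $z$ of every $L_{u,k}$ satisfies $\re z\le-c\min(1,|k|^2)$.
\item[(U)] Some $L_{u,k}$ has an eigenvalue with $\re z>0$.
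\end{itemize}
For $k=\xi u$ and small $\xi$, there is a transverse mode with eigenvalue
\begin{equation}\label{bend}
z=-ic_2\xi-\mu_R\xi^2+O(\xi^3)
\end{equation}
(Lemma \ref{lem:mu}). We call $\mu_R\in\R$ the bend viscosity. If $\mu_R<0$, then (U) holds.

\subsection{Main results}

\begin{theorem}[Hydrodynamic limit for analytic data]\label{thm:ana}
Let $n\ge2$, $\nu,D>0$, $R\ge0$, and let $\cC\subset\cO$ be compact. There are $\delta,\theta>0$ with the following property. Let $r>0$, and let $\fin:\T^n\to H$ be real and extend holomorphically to $|\im x|<r$, with values within distance $\delta$ of $\cC$. Then \eqref{SOH} has a smooth solution $p=\rho u$ on $[0,\theta r]$ with $p(0)=\Theta(\fin)$. For $\eps\le\theta r$, the solution $f^\eps$ of \eqref{KCC} exists on the same interval, and
\begin{equation}\label{rate}
\sup_x\|f^\eps(t,x)-\rho(t,x)\bM_{u(t,x)}\|_H\le C\big(\eps+e^{-ct/\eps}\big).
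\end{equation}
The constants $C,c>0$ depend only on $\cC$, $r$ and the parameters of the model.
\end{theorem}

Every real-analytic map $\fin:\T^n\to\cO$ satisfies the assumption, with $\cC=\fin(\T^n)$ and some $r>0$.

\begin{theorem}[Hydrodynamic limit for smooth data]\label{thm:smooth}
Assume {\rm(S)}. Let $\fin\in C^\infty(\T^n;\cO)$, and let $p=\rho u$ be a smooth solution of \eqref{SOH} on $[0,T]\times\T^n$ with $\rho>0$ and $p(0)=\Theta(\fin)$. For small $\eps$, the solution $f^\eps$ of \eqref{KCC} exists on $[0,T]$. It satisfies \eqref{rate}, and the same estimate holds for each $x$-derivative of $f^\eps-\rho\bM_u$.
\end{theorem}

Let $(\mathbf e_i)$ be the canonical basis, and set $u[\vartheta]=\cos\vartheta\,\mathbf e_n+\sin\vartheta\,\mathbf e_1$.

\begin{theorem}[Failure of the limit]\label{thm:fail}
Assume {\rm(U)}.

\noindent{\rm(i)} There are $u\in\Sp^{n-1}$, $\phi\in C_c^\infty(M)$ and $k_*,a_0,\eta,C>0$ with the following property. For all integers $j\ge1$ and all $a\in(0,a_0)$, the solution of \eqref{KCC} with
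$$\eps=k_*/j,\qquad \fin=\bM_u+a\re(e^{ijx_n}\phi)\ge0$$
exists up to a time $t_*\le C\eps|\log a|$ at which $\|\cJ_{f^\eps}(t_*)-u\|_{L^2(\T^n)}\ge\eta$.

\noindent{\rm(ii)} If $\mu_R<0$, the same holds with $u=\mathbf e_n$ and the local equilibria $\fin=\bM_{u[a\cos jx_n]}$.

\noindent{\rm(iii)} If $R=0$ and $\mu_0<0$, there is a function $\vartheta(x_n)$, belonging to every Gevrey class of order greater than one, such that the limit fails for the $\eps$-independent datum $\fin=\bM_{u[\vartheta]}$. Precisely, there is no $T>0$ such that $f^\eps$ exists on $[0,T]$ for all small $\eps$ and $\cJ_{f^\eps}$ converges uniformly on $[0,T]\times\T^n$.
\end{theorem}

\begin{remark}[Sharpness of Theorem \ref{thm:ana}]
Take $a=e^{-j/\log j}$. Then the data converge to $\bM_u$ in all Gevrey classes, and the associated SOH solutions converge to the constant state, while $t_*\to0$. Take instead $a=e^{-2rj}$. Then the data converge to $\bM_u$ uniformly on $|\im x|<r$, while $t_*\le C'r$. Thus, under (U), analyticity cannot be weakened to Gevrey regularity in Theorem \ref{thm:ana}, and the time $\theta r$ is optimal up to a constant. There is no contradiction with the theorem of \cite{DDF}, which assumes convergence.
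\end{remark}

\begin{theorem}[Stable and unstable parameters]\label{thm:param}
Let $n\ge2$.

\noindent{\rm(i)} For all $\nu,D>0$, condition {\rm(S)} holds if $R$ is large enough.

\noindent{\rm(ii)} There is $C_n$ such that {\rm(S)} holds for $R=0$ whenever $C_n\nu^2\le D\le\nu^3/C_n$.

\noindent{\rm(iii)} For fixed $\nu$,
\begin{equation}\label{lownoise}
\lim_{D\to0}\beta^{5/2}\mu_0=\frac{(n+1)(2\nu^2+3\nu-1)}{6\sqrt\nu\,(1+2\nu)} .
\end{equation}
In particular, $\mu_0<0$ if $\nu<\nu_*=(\sqrt{17}-3)/4$ and $D$ is small enough.

\noindent{\rm(iv)} If $3\le n\le17$, then for every fixed $\beta>0$ we have $\mu_0<0$ for small enough $\nu$.

\noindent Whenever $\mu_0<0$, we also have $\mu_R<0$ for small $R$.
\end{theorem}

\section{The collision operator}\label{sec:coll}

We first collect linear estimates. We then relate the GCI to the linearized operator, and finally describe the spatially homogeneous dynamics.

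\subsection{Analytic preliminaries}

We use two classical theorems.

\smallskip\noindent
\emph{H\"ormander's theorem} \cite{Hor67,HN}. Let $\mathcal P=\sum Y_i^2+Y_0+c$, where the smooth real vector fields $Y_0,Y_1,\dots$ and their brackets span every tangent space. Then $\mathcal P$ is hypoelliptic. For each compact set there are $s,C>0$ such that $\|w\|_{H^s}\le C(\|\mathcal Pw\|_{L^2}+\|w\|_{L^2})$ for smooth $w$ supported in that set.

\smallskip\noindent
\emph{The Gearhart--Pr\"uss theorem} \cite{HS}. If a semigroup on a Hilbert space satisfies $\|e^{\tau L}\|\le C_0e^{C_0\tau}$, and $\|(z-L)^{-1}\|\le C_0$ for $\re z\ge0$, then $\|e^{\tau L}\|\le Ce^{-c\tau}$. The constants $C,c>0$ depend only on $C_0$.

\smallskip
The first theorem applies to $A$ and its formal adjoint on $M$, and to $A-\partial_t-v\cdot\nabla_x$ on $\R^{1+n}\times M$. Indeed, $\Delta_\kappa=\sum_i(P_{v^\perp}\mathbf e_i\cdot\nabla_\kappa)^2$, and one bracket with the drift produces the remaining directions of $M$. Further brackets produce $(Yv)\cdot\nabla_x$ and $(Y'Yv)\cdot\nabla_x$, for $Y,Y'$ tangent to $M$. These span the $x$-directions, and the drift then gives $\partial_t$.

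We define $A$ as the closure of its restriction to $C_c^\infty(M)$. Then
\begin{equation}\label{diss}
\re\la Af,f\ra_H=-\gamma|f|_1^2 .
\end{equation}
Moreover $A$ is maximal dissipative. Indeed, a function $w$ orthogonal to the range of $1-A$ is smooth by hypoellipticity. Testing its equation against $\chi(|\kappa|/N)^2w$, with $\chi$ a cutoff, and letting $N\to\infty$ gives $w=0$. By \eqref{diss}, $D(A)\subset V$, and every operator in $\mathcal L(V,H)$ is $A$-bounded with relative bound zero. Gaussian integration by parts gives
$$\||\kappa|f\|_H\le C\|f\|_V,\qquad \|B(e)f\|_H\le C|e|\,\|f\|_V,\qquad |\la B(e)f,g\ra_H|\le\beta|e|\,\|f\|_H|g|_1 .$$
On bounded time intervals, the solution of $\partial_\tau f=Af+F$ satisfies
\begin{equation}\label{energy}
\|f\|_{C(H)\cap L^2(V)}\le C\big(\|f(0)\|_H+\|F\|_{L^1(H)+L^2(V')}\big).
\end{equation}
The same is true with the skew-adjoint transport term added. The map $f\mapsto B(\cJ_f)f$ is analytic from $H^s_x(H)$ to $H^s_x(V')$ wherever $K_\eps J_f$ does not vanish. Hence the contraction principle gives unique local solutions of \eqref{KCC}, and of $\partial_\tau f=Q(f)$, depending analytically on the data. They continue as long as $f$ is bounded and $|K_\eps J_f|$ is bounded below.

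\begin{lemma}[Compactness]\label{lem:comp}
Let $\re z_j\ge-C$ and $k_j\in\R^n$, and let $C_j$ be bounded in $\mathcal L(V,H)$. Suppose that $f_j\in D(A)$ and $(z_j+ik_j\cdot v-A-C_j)f_j$ are bounded in $H$. Then $(f_j)$ is bounded in $V$ and relatively compact in $H$. If $|z_j|+|k_j|\to\infty$, then $f_j\to0$ in $H$.
\end{lemma}

\begin{proof}
By \eqref{diss}, $|f_j|_1$ and $(\re z_j)\|f_j\|_H^2$ are bounded. This settles the case $\re z_j\to\infty$, so we may assume that $\re z_j$ is bounded. Since $|\kappa|f_j$ is bounded in $H$, it suffices to work on compact sets in $\kappa$. Take cutoffs $\chi_0(t,x)$ and $\chi(|\kappa|)$, and apply H\"ormander's estimate to
$$w_j=\chi_0\,\chi\,e^{i(t\im z_j+k_j\cdot x)}f_j .$$
The commutators with the cutoffs are controlled by $\|f_j\|_V$. So $(w_j)$ is bounded in $H^s$, hence relatively compact in $L^2$. If $(z_j,k_j)$ is bounded, this gives the compactness of $\chi f_j$. If it tends to infinity, then $w_j\rightharpoonup0$, and therefore $\chi f_j\to0$ strongly.
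\end{proof}

Consequently $L_{u,k}$ has compact resolvent, and for every $C$,
\begin{equation}\label{resolv}
\|(z-L_{u,k})^{-1}\|\to0\quad\text{as }|z|+|k|\to\infty,\ \re z\ge-C,
\end{equation}
uniformly in $u$ and $R$.

\subsection{Generalized collision invariants and the SOH system}

Fix $u$, and use an orthonormal basis $(e_1,\dots,e_{n-1},e_n=u)$. We write $f=\bM_uh$. The symbols $\la\cdot,\cdot\ra$ and $\|\cdot\|$ without index refer to $L^2(\bM_ud\alpha)$. In the variable $h$, the operator $A+B(u)$ becomes $-\cF$, where
$$\cF=\cT+\gamma\cN,\qquad \cT=\kappa\cdot\nabla_v+\beta P_{v^\perp}u\cdot\nabla_\kappa,\qquad \cN=-\Delta_\kappa+\kappa\cdot\nabla_\kappa .$$
We have $\cF^*=-\cT+\gamma\cN$ and $\re\la\cF h,h\ra=\gamma\|\nabla_\kappa h\|^2$. With $\Omega=v_n\kappa_1-v_1\kappa_n$,
\begin{equation}\label{Tformulas}
\cT v=\kappa,\qquad \cT\kappa=-|\kappa|^2v+\beta(u-v_nv),\qquad \cT\Omega=-\beta v_1 .
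\end{equation}
Thus $\beta\|v_1\|^2=\la\Omega,\kappa_1\ra=c_1$. Set $c_0=\sqrt{c_1/\beta}$ and $\psi_i=v_i/c_0$ for $i<n$. Let $\Pi$ be the orthogonal projection onto the span of the orthonormal functions $\psi_i$. Since $B(e)\bM_u=\beta(e\cdot\kappa)\bM_u$, formula \eqref{Luk} becomes
\begin{equation}\label{Lh}
L_{u,k}h=-\cF\big(h-m(k)\Pi h\big)-ik\cdot v\,h .
\end{equation}

\begin{lemma}[Spectrum at zero frequency]\label{lem:ker}
Let $m\in[-1,1]$, $\re z\ge0$, $h\ne0$ and $zh=-\cF(h-m\Pi h)$. Then $z=0$ and $h-m\Pi h$ is constant.
\end{lemma}

\begin{proof}
Let $q=h-m\Pi h$. Then $\la h,q\ra\ge0$ and $(\re z)\la h,q\ra=-\gamma\|\nabla_\kappa q\|^2$. So $q$ and $h$ depend on $v$ only, and $zh=-\kappa\cdot\nabla_vq$. One side is even in $\kappa$ and the other is odd, so both vanish.
\end{proof}

By the Fredholm alternative, $\cF$ has a bounded inverse $G$ on functions of zero mean. In Appendix \ref{app}, we prove
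\begin{equation}\label{Gbound}
\|G\|\le C_n\Big(\frac1\gamma+\frac\gamma{1+\beta}\Big).
\end{equation}
If $\chi\neq0$ is a real function of $v$ with zero mean, then
\begin{equation}\label{pos}
\la G\chi,\chi\ra=\gamma\|\nabla_\kappa G\chi\|^2>0 .
\end{equation}
Otherwise $G\chi$ would depend on $v$ only, and $\chi=\kappa\cdot\nabla_vG\chi$ would be odd in $\kappa$. We may therefore define
\begin{equation}\label{c2}
\Gamma=\la G\psi_1,\psi_1\ra>0,\qquad\zeta_i=\Gamma^{-1}G^*\psi_i,\qquad c_2=\la v_n\psi_1,\zeta_1\ra .
\end{equation}
Up to a constant factor, $(\zeta_i)$ is the vector GCI of \cite{DDF}, and $c_2$ is the quotient defined there. The inequality $\Gamma>0$ shows that the denominator of this quotient never vanishes.

Each $\zeta_i$ has the same parities as $\psi_i$ under the reflections of $e_1,\dots,e_{n-1}$. Put $\psi_0=\zeta_0=1$. The families $(\psi_i)_{0\le i<n}$ and $(\zeta_i)_{0\le i<n}$ are biorthogonal, and span the kernels of $L_{u,0}$ and $L_{u,0}^*$. Hence $0$ is a semisimple eigenvalue, with spectral projection
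$$\sP_uh=\sum_{i=0}^{n-1}\la h,\zeta_i\ra\psi_i .$$
In the variable $f$, its range is that of $DE(p)$. By Lemma \ref{lem:ker}, \eqref{resolv} and the Gearhart--Pr\"uss theorem, $e^{\tau L_{u,0}}$ decays exponentially on $\ker\sP_u$.

Write $k=(k_\perp,k_n)$. By parity, the matrix $(\la k\cdot v\,\psi_j,\zeta_i\ra)_{ij}$ is
\begin{equation}\label{Amat}
\sA(k)=\begin{pmatrix}c_1k_n&c_0k_\perp^T\\ c_0k_\perp&c_2k_nI\end{pmatrix}.
\end{equation}
A derivative $\partial E(p)$ has coordinates $\rho\,(\partial\log\rho,\ \beta c_0\,\partial u)$ in the basis $(\bM_u\psi_i)$. It follows that \eqref{SOH} is equivalent to $\sP_u(\partial_t+v\cdot\nabla_x)E(p)=0$, that is, to
\begin{equation}\label{SOHp}
\partial_tp+\sum_l\mathcal A_l(p)\partial_lp=0,\qquad\mathcal A_l(p)=DE(p)^{-1}\sP_u\,v_l\,DE(p).
\end{equation}
Since $\sA$ is symmetric, this system is symmetrizable hyperbolic.

\begin{lemma}[Bend viscosity]\label{lem:mu}
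The expansion \eqref{bend} holds with
\begin{equation}\label{mu}
\mu_R=\big\la(v_n-c_2)\,G\big((v_n-c_2)\psi_1\big),\zeta_1\big\ra+\sigma_KR^2/\Gamma .
\end{equation}
\end{lemma}

\begin{proof}
For $k=\xi u$, the functions which are odd under the reflection of $e_1$ form an invariant space. On this space, $0$ is a simple eigenvalue of $L_{u,0}$. It continues smoothly into an eigenvalue $z$, with eigenfunction $h=\psi_1+g$, where $\Pi g=0$ and $g=O(\xi)$. The equation is $(z+i\xi v_n)h=-\cF(g+(1-m)\psi_1)$. Testing against $\zeta_1$ gives
$$z+ic_2\xi+\la(z+i\xi v_n)g,\zeta_1\ra=-(1-m)/\Gamma .$$
Hence $z=-ic_2\xi+O(\xi^2)$, and then $g=-i\xi G((v_n-c_2)\psi_1)+O(\xi^2)$. Substitution gives \eqref{mu}.
\end{proof}

\subsection{The spatially homogeneous dynamics}

We extend $\bn$ and $E$ holomorphically near their real domains, and consider the forced equation
\begin{equation}\label{forced}
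\partial_\tau f=Q(f)+B(e(\tau))f+F(\tau),\qquad f(0)=\fin .
\end{equation}
We measure the forcing by
$$[e,F]=\|F\|_{L^1(\R_+;H)}+\sum_{j\ge0}\|e\|_{L^2(j,j+1)} .$$
Let $Y_c$ be the space of functions $\ell$ such that $e^{c\tau}\ell\in C_b(\R_+;H)\cap L^2(\R_+;V)$.

\begin{lemma}[Stability of the homogeneous flow]\label{lem:flow}
The set $\cO$ is open. If $\cC\subset\cO$ is compact, the closure $\cC'$ of $\bigcup_\tau\Phi_\tau\cC$ is a compact subset of $\cO$. For small $c>0$, there are $\delta,C>0$ such that the following holds for complex $\fin$ within distance $\delta$ of $\cC$.

\noindent{\rm(i)} If $[e,F]<\delta$, the solution of \eqref{forced} is global. The value $f(\tau)$ is a holomorphic function of $(\fin,e,F)$, which is bounded and Lipschitz uniformly in $\tau$.

\noindent{\rm(ii)} If $e=0$ and $\|e^{c\tau}F\|_{L^2(\R_+;H)}<\delta$, then $f(\tau)$ tends to some $E(p_\infty)$. The pair $(p_\infty,f-E(p_\infty))\in\mathbb C^n\times Y_c$ is a bounded holomorphic function of $(\fin,F)$. In particular, $\Theta$ extends holomorphically.

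\noindent{\rm(iii)} If $[e,F]<\delta$ and $|e|+\|F\|_H\le\eta$, then $\|f(\tau)-E(\Theta(f(\tau)))\|_H\le C(e^{-c\tau}+\eta)$.
\end{lemma}

\begin{proof}
We first work near an equilibrium $E(p_0)$, with direction $u_0$. The map $(p,g)\mapsto E(p)+g$, with $g\in\ker\sP_{u_0}$, is a holomorphic chart. Choose an integer $N$ such that $e^{NL_{u_0,0}}$ has norm at most $1/4$ on $\ker\sP_{u_0}$.

By \eqref{energy} and the implicit function theorem, the flow of \eqref{forced} over a time $N$ is holomorphic in the data and the forcing. Without forcing, it fixes every $E(p)$. Let $(p_j,g_j)$ be the coordinates of $f(jN)$, and let $\eta_j$ be the size of the forcing on $[jN,(j+1)N]$. In a small neighborhood of $E(p_0)$, we obtain
$$\|g_{j+1}\|_H\le\tfrac12\|g_j\|_H+C\eta_j,\qquad |p_{j+1}-p_j|\le C(\|g_j\|_H+\eta_j).$$
Hence $\sum_j(\|g_j\|_H+|p_{j+1}-p_j|)\le C(\|g_0\|_H+\sum_j\eta_j)$, and the solution stays in this neighborhood. This gives (i), the Lipschitz bound being a consequence of Cauchy's estimates.

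If $e^{cN}<2$ and $(e^{cNj}\eta_j)\in\ell^2$, the recursion shows that $e^{cNj}(\|g_j\|_H+|p_j-p_\infty|)$ is in $\ell^2$. With \eqref{energy}, this gives (ii). If $\eta_j\le C\eta$, it gives $\|g_j\|_H\le C(2^{-j}+\eta)$. Since $\Theta$ is Lipschitz and $\Theta\circ E$ is the identity, (iii) follows.

Every point of $\cO$ reaches such a neighborhood in finite time. Composing with the flow over that time proves that $\cO$ is open, and proves (i)--(iii) near each of its points. Convergence to equilibrium is locally uniform, so $\cC'$ is compact and contained in $\cO$. A finite covering gives uniform constants.
\end{proof}

Differentiating the identities $\Theta\circ\Phi_\tau=\Theta$ and $\Theta(E(p))=p$, and letting $\tau\to\infty$, we get
\begin{equation}\label{DTheta}
D\Theta(E(p))=DE(p)^{-1}\sP_u .
\end{equation}
Thus $\Theta$ is a nonlinear collision invariant whose differential at equilibrium is given by the GCI.

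\section{The limit for analytic data}\label{sec:ana}

In this section, we prove Theorem \ref{thm:ana}. The stiff part of \eqref{KCC} is solved at each point $x$ by Lemma \ref{lem:flow}, and the rest is treated as a forcing. Dividing $x$, $t$ and $\eps$ by $r$, we may assume that $r=1$. The period plays no role in Step 1.

\medskip\noindent
{\em Step 1: uniform existence.} Let $f^0(t,x)=\Phi_{t/\eps}\fin(x)$. It stays within $C\delta$ of $\cC'$, and $\nabla_xf^0$ is bounded on $|\im x|\le1/2$. For $\lambda\ge1$, put
$$d(t,x)=\tfrac12-|\im x|-\lambda t .$$
Let $\mathcal X$ be the set of continuous functions on $\{t\ge0,\ d>0\}$, periodic and holomorphic in $x$, such that
$$\|f-f^0\|_H\le\delta,\qquad d^{1/2}\|\nabla_xf\|_H\le N .$$
It is complete for the distance $\sup d^{1/2}\|f-\tilde f\|_H$. For $f\in\mathcal X$, we define
$$F=-\eps v\cdot\nabla_xf,\qquad e=\bn(K_\eps J_f)-\bn(J_f).$$
Real translations preserve $d$, so $|K_\eps J_f-J_f|\le C\min(\delta+\eps,\eps d^{-1/2})$. Hence $e$ is well defined for small $\delta$ and $\eps$. Let $f^+(t,x)$ be the solution of \eqref{forced} at $\tau=t/\eps$, with this forcing and datum $\fin(x)$. A fixed point of $f\mapsto f^+$ solves \eqref{KCC}.

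Fix $(t,x)$, write $d=d(t,x)$, and restrict the forcing to times $s\le t$. There, $d(s,x)=d+\lambda(t-s)$. A nonnegative nondecreasing function $b$ on a bounded interval, extended by zero, satisfies $\sum_j\|b\|_{L^2(j,j+1)}\le\|b\|_{L^1}+2\|b\|_{L^2}$. Moreover,
$$\int_0^t\min\Big(1,\frac{\eps}{d(s,x)}\Big)^2\frac{ds}\eps\le\frac2\lambda,\qquad \int_0^t\frac{ds}{d(s,x)^{1/2}}\le\frac2\lambda,\qquad\int_0^t\frac{ds}{d(s,x)^{3/2}}\le\frac{2}{\lambda d^{1/2}} .$$
We have the pointwise bounds $\|F\|_H\le C\eps d^{-1/2}$ and $|e|\le C\min(1,\eps d^{-1/2})$, where $C$ may depend on $N$. Therefore
\begin{equation}\label{ck1}
[e,F]\le C\lambda^{-1/2}.
\end{equation}
Next suppose that $\|f-\tilde f\|_H\le\eta d^{-1/2}$. Cauchy's estimate gives $\|\nabla_x(f-\tilde f)\|_H\le C\eta d^{-3/2}$. Write $e=\int_0^1D\bn(J_f+\sigma W)W\,d\sigma$ with $W=K_\eps J_f-J_f$. We find
$$\|F-\tilde F\|_H\le C\eta\eps d^{-3/2},\qquad|e-\tilde e|\le C\eta d^{-1/2}\min(1,\eps/d),$$
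and hence
\begin{equation}\label{ck2}
[e-\tilde e,F-\tilde F]\le C\lambda^{-1/2}\eta\,d^{-1/2}.
\end{equation}
Estimate \eqref{ck2} also applies when $\tilde f$ is a real translate of $f$. With Lemma \ref{lem:flow}(i), this gives
$$\|\nabla_xf^+\|_H\le C_0+C\lambda^{-1/2}d^{-1/2},$$
where $C_0$ does not depend on $N$. We choose $N>C_0$, and then $\lambda$ large. By \eqref{ck1}, \eqref{ck2} and Lemma \ref{lem:flow}(i), the map $f\mapsto f^+$ is a contraction of $\mathcal X$. Its fixed point $f^\eps$ is real for real $x$.

\medskip\noindent
{\em Step 2: convergence.} Take $\theta\le1/(8\lambda)$, and restrict to $t\le\theta$ and $|\im x|\le1/4$. There, $\|F\|_H\le C\eps$, and $|e|\le C\eps^2$ because the kernel is even. Let $p^\eps=\Theta(f^\eps)$. Lemma \ref{lem:flow}(iii) gives
\begin{equation}\label{closeeq}
\|f^\eps-E(p^\eps)\|_H\le C(\eps+e^{-ct/\eps}),
\end{equation}
and Cauchy's estimates give the same for the $x$-derivatives on a smaller strip. By \eqref{energy} on unit intervals in $\tau$, we also have $\int_0^\theta\|f^\eps\|_V^2\,dt\le C$.

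Fix $x$, and put $\tilde F=F+B(e)f^\eps\in L^2_{\rm loc}(H)$. By \eqref{energy}, the difference $f^\eps(\tau+h)-\Phi_hf^\eps(\tau)$ is bounded by $C\int_\tau^{\tau+h}\|\tilde F\|_H$. By Duhamel's formula, it equals $h\tilde F(\tau)+o(h)$ at Lebesgue points of $\tilde F$. Since $\Theta\circ\Phi_h=\Theta$, the function $p^\eps$ is absolutely continuous in time, and
$$\partial_tp^\eps=D\Theta(f^\eps)\big(-v\cdot\nabla_xf^\eps+\eps^{-1}B(e)f^\eps\big).$$
By \eqref{DTheta} and \eqref{closeeq}, $p^\eps$ solves \eqref{SOHp} up to an error of size $O(\eps)$ in $L^1(0,\theta)$, uniformly on a strip. The error is holomorphic in $x$, so it is $O(\eps)$ in $L^1_tH^s_x$ for every $s$.

The functions $p^\eps$ are bounded on this strip and equicontinuous in time, and $p^\eps(0)=\Theta(\fin)$. Any limit point $p$ is a smooth solution of \eqref{SOHp}. The $H^s$ energy estimate for symmetrizable systems gives $\|p^\eps-p\|_{H^s}\le C\eps$. Together with \eqref{closeeq}, this proves \eqref{rate}. \hfill$\blacksquare$

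\section{The limit for smooth data}\label{sec:smooth}

Throughout this section we assume (S). We construct a symmetrizer for the operators $L_{u,k}$, quantize it, and use it to control the remainder of an asymptotic expansion.

\subsection{Construction of a symmetrizer}

For small $k$, let $\sP(u,k)$ be the spectral projection of $L_{u,k}$ for the $n$ eigenvalues close to $0$. It is a smooth function with values in $\mathcal L(H,D(A))$. Let $\Lambda(k)$ be the matrix of $L_{u,k}$ in the basis $(\sP(u,k)\bM_u\psi_i)_i$. This matrix is equivariant under the orthogonal group of $u^\perp$, and $\overline{\Lambda(k)}=\Lambda(-k)$. Thus
$$\Lambda(k)=-i\sA(k)-\sB(k)+O(|k|^3),$$
where $\sA$ is given by \eqref{Amat}, and $\sB$ is real and quadratic in $k$.

The eigenvalues of $\sA(k)$ may cross, and its spectral projections are singular at $k=0$. Nevertheless, there is a symmetrizer which is affine in $k$.

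\begin{lemma}[Low frequencies]\label{lem:low}
Let $\sK(k)=\begin{pmatrix}0&k_\perp^T\\-k_\perp&0\end{pmatrix}$. There is $\omega\in\R$ such that the Hermitian matrix $S_0=I+i\omega\sK(k)$ satisfies $S_0\Lambda+\Lambda^*S_0\le-c|k|^2$ for small $k$.
\end{lemma}

\begin{proof}
We have $S_0\Lambda+\Lambda^*S_0=-(\sB+\sB^T)+\omega(\sK\sA-\sA\sK)+O(|k|^3)$. It therefore suffices to find $\omega$ such that $y\cdot\sB y-\omega\,y\cdot\sK\sA y\ge c|k|^2|y|^2$ for real $y$.

By equivariance, we may take $k=\eta e_1+\xi u$. Each component of index $i\ge2$ then decouples. On it, $\sK$ vanishes and (S) gives $\sB_{ii}\ge c|k|^2$. On the remaining block, write $y=(a,b)$ and
$$X=(\xi^2a^2,\ \eta^2b^2,\ \eta^2a^2,\ \xi^2b^2),\qquad Z=\xi\eta ab .$$
The reflection of $e_1$ changes $(\eta,b)$ into $(-\eta,-b)$. Hence, for some real numbers $\mathsf b_i$,
$$y\cdot\sB y=\mathsf F(X,Z):=\sum_{i=1}^4\mathsf b_iX_i+\mathsf b_5Z,\qquad y\cdot\sK\sA y=\mathsf G(X,Z):=c_0(X_3-X_2)+(c_2-c_1)Z .$$
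For $\eta=0$ the matrix $\Lambda$ is diagonal, so (S) gives $\mathsf b_1,\mathsf b_4>0$. For $\eta\ne0$, the block of $\sA$ has simple eigenvalues, and $\mathsf G=0$ exactly when $y$ is an eigenvector. In that case, $\Lambda(tk)$ has an eigenvalue with real part $-t^2y\cdot\sB y/|y|^2+O(t^3)$. So (S) gives $\mathsf F>0$.

Consider the compact convex set
$$\Sigma=\Big\{(X,Z):\ X_i\ge0,\ \sum X_i=1,\ Z^2\le\min(X_1X_2,X_3X_4)\Big\}.$$
We claim that $\mathsf F>0$ on $\Sigma\cap\{\mathsf G=0\}$. If $X_2X_3=0$, then $Z=0$, hence $X_2=X_3=0$ and $\mathsf F=\mathsf b_1X_1+\mathsf b_4X_4>0$. Otherwise, decrease $X_1$ to $Z^2/X_2$ and $X_4$ to $Z^2/X_3$. This preserves $\mathsf G$ and does not increase $\mathsf F$. The new point corresponds to $\eta=1$, $a=\sqrt{X_3}$, $b=\sqrt{X_2}$, $\xi=Z/(ab)$, where we know that $\mathsf F>0$. The claim follows.

The image of $\Sigma$ under $(\mathsf F,\mathsf G)$ is thus a compact convex set disjoint from the half-line $(-\infty,0]\times\{0\}$. Strict separation gives $\alpha\ge0$ and $\omega$ with $\alpha\mathsf F-\omega\mathsf G>0$ on $\Sigma$. By compactness we may take $\alpha>0$, and then $\alpha=1$. Since $\sum X_i=|k|^2|y|^2$, the proof is complete.
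\end{proof}

\begin{proposition}[Symmetrizer]\label{prop:sym}
There is a self-adjoint $S\in C_b^\infty(\Sp^{n-1}\times\R^n;\mathcal L(H))$ with $S\ge c>0$ and the following property. The forms $q_{u,k}[f]=2\re\la S(u,k)L_{u,k}f,f\ra_H$ extend to a $C_b^\infty$ family of bounded Hermitian forms on $V$, and $q_{u,k}[f]\le-c|f|_1^2$.
\end{proposition}

\begin{proof}
These properties are preserved by a partition of unity in $(u,k)$. So we may treat separately the regions $|k|<2k_0$ and $|k|>k_0$, for small $k_0$, and use a smooth local basis of $u^\perp$. Let $\sP=\sP(u,k)$ in the first region and $\sP=0$ in the second. Put $\tilde L=L_{u,k}-\sP$.

By (S) and Lemma \ref{lem:comp}, the resolvent of $\tilde L$ is uniformly bounded on $\re z\ge0$. Hence $e^{\tau\tilde L}$ decays exponentially, uniformly in $(u,k)$. With the energy estimate, the solution operator of $\partial_\tau f=\tilde Lf+F$ is therefore uniformly bounded from $H\times L^2(\R_+;H)$ to $L^2(\R_+;V)$. All derivatives of $\tilde L$ with respect to $(u,k)$ are bounded in $\mathcal L(V,H)$. By a Neumann series, the solution operator is of class $C_b^\infty$ in $(u,k)$.

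Let $y$ be the coordinates of $\sP f$ in the basis introduced above. We define
$$\la Sf,f\ra_H=\int_0^\infty\|e^{\tau\tilde L}(1-\sP)f\|_V^2\,d\tau+\bar y\cdot S_0(k)y,$$
the last term being absent in the second region. Since $|\re\la\tilde Lg,g\ra_H|\le C\|g\|_V^2$ uniformly in $k$, the integral is at least $c\|(1-\sP)f\|_H^2$. Thus $S\ge c$. Moreover,
$$q_{u,k}[f]=-\|(1-\sP)f\|_V^2+\bar y\cdot(S_0\Lambda+\Lambda^*S_0)y\le-\|(1-\sP)f\|_V^2-c|k|^2|y|^2 .$$
Finally, $|\bM_u\psi_i|_1=0$, so that $|\sP f|_1\le C|k||y|$. This gives the result.
\end{proof}

\subsection{The linear estimate}

For a symbol $a(x,k)$, let $\Op(a)$ be its semiclassical Weyl quantization. Its matrix element between the Fourier modes $j$ and $j'$ is $\hat a(j'-j,\eps(j+j')/2)$. We use the following facts on $C_b^\infty$ symbols with values in bounded operators between Hilbert spaces \cite[Sections 18.5--18.6]{Hor85}:
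\begin{itemize}
\item[-] $\Op(a)$ is bounded on $L^2$, uniformly in $\eps$;
\item[-] $\Op(a)\Op(b)=\Op(ab)+O(\eps)$ in operator norm;
\item[-] if $a\ge0$, then $\Op(a)\ge-C\eps$ (sharp G\aa rding inequality).
\end{itemize}
These bounds pass from $\R^n$ to $\T^n$ by the Floquet decomposition, whose fibers depend continuously on the quasi-momentum.

Let $u(t,x)$ be the direction field of Theorem \ref{thm:smooth}. We define
$$\mathcal L_\eps w=Aw-\eps v\cdot\nabla_xw+B(u)w+c_1^{-1}B(P_{u^\perp}K_\eps J_w)\bM_u,\qquad S^\eps=\Op\big(S(u(t,x),k)\big).$$
For small $\eps$, $S^\eps$ is self-adjoint and bounded above and below, and $\partial_tS^\eps$ is bounded. Let $w$ be a trigonometric polynomial with coefficients in $D(A)$. A comparison of matrix elements gives the exact identity
$$S^\eps(A-\eps v\cdot\nabla_x)w=\Op\big(S(A-ik\cdot v)\big)w+\tfrac\eps2\sum_l\Op\big((\partial_{x_l}S)v_l\big)w .$$
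The other terms of $\mathcal L_\eps$ have symbols in $C_b^\infty$ with values in $\mathcal L(V,H)$. Hence $2\re\la S^\eps\mathcal L_\eps w,w\ra$ differs from the quantization of $q_{u,k}$ by $O(\eps)\|w\|^2_{L^2_xV}$. The sharp G\aa rding inequality in $V$ yields
\begin{equation}\label{garding}
2\re\la S^\eps\mathcal L_\eps w,w\ra_{L^2_xH}\le-c\int|w|_1^2\,dx+C\eps\|w\|_{L^2_xH}^2
\end{equation}
for small $\eps$. By \eqref{energy} and density, the resulting energy inequality holds for all solutions of $\eps\partial_tw=\mathcal L_\eps w+F$ with $F\in L^2_{t,x}H$.

\subsection{Approximate solutions}

We denote the residual of a function $f$ by $\mathsf R(f)=\eps(\partial_t+v\cdot\nabla_x)f-Af-B(\cJ_f)f$.

\begin{lemma}[Expansion with initial layer]\label{lem:hilbert}
For every $N$, there are $c>0$, $f_j\in C^\infty([0,T]\times\T^n;D(A))$ and $\ell_j\in C^\infty(\T^n;Y_c)$, with $f_0=E(p)$, such that
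$$f_{\rm a}=\sum_{j=0}^N\eps^j\big(f_j(t,x)+\ell_j(t/\eps,x)\big)$$
satisfies $f_{\rm a}(0)=\fin$ and $\|\mathsf R(f_{\rm a})\|_{L^1_tH^s_xH}\le C_s\eps^{N+1}$ for all $s$.
\end{lemma}

\begin{proof}
On smooth functions, $K_\eps$ has a Taylor expansion in $\eps$ with no linear term. Write $L=L_{u(t,x),0}=DQ(f_0)$. Expanding $\mathsf R(\sum\eps^jf_j)$ gives the equations $Lf_j=F_j$, where $F_1=(\partial_t+v\cdot\nabla_x)f_0$ and
$$F_{j+1}=(\partial_t+v\cdot\nabla_x)f_j-D^2Q(f_0)(f_1,f_j)+(\text{terms in }f_0,\dots,f_{j-1}).$$
For $j=1$, the second term carries a factor $1/2$. We have $\sP_uF_1=0$ by \eqref{SOHp}.

If $\sP_uF_j=0$, then $f_j=f_j^\perp+DE(p)p_j$, where $f_j^\perp=(L-\sP_u)^{-1}F_j$ is smooth with values in $D(A)$. The next condition, $\sP_uF_{j+1}=0$, is a system for $p_j$ with principal part $\partial_t+\sum\mathcal A_l(p)\partial_l$. This system is linear, even for $j=1$. Indeed, differentiating $Q(E(p))=0$ twice gives $\sP_uD^2Q(f_0)(DE\,p_1,DE\,p_1)=0$. It therefore has a smooth solution on $[0,T]$ for any smooth $p_j(0)$.

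To determine $p_j(0)$ and $\ell_j$, we set $t=\eps\tau$ and expand $\mathsf R(f_{\rm a})-\mathsf R(\sum\eps^jf_j)$ in $\eps$ at fixed $\tau$. At order zero we take $\ell_0=\Phi_\tau\fin-f_0(0)$, which is in $C^\infty(\T^n;Y_c)$ by Lemma \ref{lem:flow}(ii). With $L(\tau)=DQ(\Phi_\tau\fin)$, the equation at order $j\ge1$ is
$$\partial_\tau\ell_j=L(\tau)\ell_j+\big(L(\tau)-L(\infty)\big)f_j(0)+s_j .$$
The source $s_j$ depends only on terms of order less than $j$. Each of its terms is controlled by a polynomial in $\tau$ times $x$-derivatives of some $\ell_i$, $i<j$, measured in $V$. After decreasing $c$, the function $e^{c\tau}s_j$ is thus smooth in $x$ with values in $L^2(\R_+;H)$.

The function $y=\ell_j+DE\,p_j(0)$ must then solve
$$\partial_\tau y=L(\tau)y+\big(L(\tau)-L(\infty)\big)f_j^\perp(0)+s_j,\qquad y(0)=-f_j^\perp(0).$$
All data in this problem are known, and it is the linearization of the problem in Lemma \ref{lem:flow}(ii). So $y(\infty)$ lies in the range of $DE$ and is smooth in $x$, and $y-y(\infty)\in C^\infty(\T^n;Y_c)$. We define $p_j(0)$ by $y(\infty)=DE\,p_j(0)$. This closes the induction.

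For small $\eps$, the argument of $\bn$ stays away from zero: $f_{\rm a}$ is close to $\Phi_\tau\fin$ for bounded $\tau$, and close to $f_0$ for large $\tau$. By Taylor's formula, the outer residual is $O(\eps^{N+1})$. The remaining part is bounded by $C\eps^{N+1}(1+\tau)^{N+1}$ times an exponentially decaying function in $L^2_\tau$. This proves the estimate.
\end{proof}

\subsection{Proof of Theorem \ref{thm:smooth}}

Fix integers $s>n/2$ and $N>1+n/2$. Let $\|w\|_s^2=\sum_{|\alpha|\le s}\|(\eps\partial_x)^\alpha w\|_{L^2_xH}^2$, and define $\|w\|_{s,V}$ likewise with $V$. By scaling, $\eps^{-n/2}\|\cdot\|_s$ controls the supremum norm and satisfies the algebra inequality, uniformly in $\eps$.

The function $w=f^\eps-f_{\rm a}$ vanishes at $t=0$ and solves $\eps\partial_tw=\mathcal L_\eps w+\mathcal R-\mathsf R(f_{\rm a})$, where
$$\mathcal R=B(\cJ_{f^\eps}-u)w+B(\cJ_{f^\eps}-\cJ_{f_{\rm a}})f_{\rm a}-B\big(D\bn(J_{f_0})K_\eps J_w\big)f_0 .$$
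Let $\varpi(\tau)=\sum_j\|\ell_j(\tau)\|_{C^s_xV}$, which belongs to $L^1\cap L^2(\R_+)$. As long as $\|w\|_s\le\eps^{1+n/2}$, Taylor's formula for $\bn$ gives
$$\|\mathcal R\|_s\le C\big(\eps+\varpi(t/\eps)\big)\|w\|_{s,V} .$$
The commutators $[(\eps\partial_x)^\alpha,\mathcal L_\eps]w$ are bounded by $C\eps\|w\|_{s,V}$ in $L^2_xH$.

Set $\mathcal E=\sum_{|\alpha|\le s}\la S^\eps(\eps\partial_x)^\alpha w,(\eps\partial_x)^\alpha w\ra$, which is equivalent to $\|w\|_s^2$. We apply \eqref{garding}, and use Young's inequality to absorb the terms containing $|\cdot|_1$. This gives
$$\eps\frac{d\mathcal E}{dt}\le C\big(\eps+\varpi(t/\eps)+\varpi(t/\eps)^2\big)\mathcal E+C\|\mathsf R(f_{\rm a})\|_s\,\mathcal E^{1/2}.$$
By Gronwall's lemma, $\|w\|_s\le C\eps^N$. For small $\eps$ this improves the assumed bound, so $f^\eps$ exists on $[0,T]$ and the estimate holds there. Finally, $\|w\|_{C^l_xH}\le C\eps^{N-l-n/2}$ if $s>l+n/2$. Taking $s$ and $N$ large ends the proof. \hfill$\blacksquare$

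\section{Failure of the limit}\label{sec:fail}

In this section, we prove Theorem \ref{thm:fail}.

\medskip\noindent
{\em Proof of (i).} By Lemma \ref{lem:ker}, the unstable wave vector is not zero. After a rotation, we may assume that it is $k=k_*\mathbf e_n$. We look for solutions depending only on $y=jx_n\in\T$ and $\tau=t/\eps$. In these variables the equation does not depend on $j$. It is locally well posed in $\mathcal H=H^1(\T;H)$. Smooth data give smooth solutions in $y$, because the flow is smooth and commutes with translations.

Write $f=\bM_u+w$. The time-one map has the form
$$w\mapsto\mathsf Tw+O(\|w\|_{\mathcal H}^2),\qquad\mathsf T=\bigoplus_{l\in\mathbb Z}e^{L_{u,lk}} .$$
By \eqref{resolv}, the operators $L_{u,lk}$ have altogether finitely many eigenvalues with positive real part. Let $\mathcal H=\mathcal H_+\oplus\mathcal H_-$ be the corresponding spectral splitting, with $\mathcal H_+$ finite-dimensional. By \eqref{resolv} and the Gearhart--Pr\"uss theorem, there are $\sigma>0$ and an equivalent norm, denoted by $\|\cdot\|$ in this section, such that
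$$\|\mathsf Tw_+\|\ge e^{3\sigma}\|w_+\|,\qquad\|\mathsf Tw_-\|\le e^\sigma\|w_-\| .$$

By density, we can choose $\phi\in C_c^\infty(M)$ with a nonzero component in the unstable space of $L_{u,k}$. Then $w(0)=a\re(e^{iy}\phi)$ lies in a cone $\|w_+\|\ge c\|w_-\|$ which does not depend on $a$. For small $\delta_0$, and as long as $\|w\|\le\delta_0$, the time-one map preserves this cone and multiplies $\|w_+\|$ by at least $e^{2\sigma}$. Let $\tau_*$ be the first integer with $\|w(\tau_*)\|>\delta_0$. Then $\tau_*\le C|\log a|$, and $\tau_*\to\infty$ as $a\to0$. Moreover,
$$\|w(\tau_*)\|_{L^2_yH}\ge c\delta_0,\qquad\|w(\tau_*-N)\|_{L^2_yH}\le Ce^{-2\sigma N}\delta_0\quad(N\le\tau_*).$$
The first inequality holds because the projection on $\mathcal H_+$ is continuous on $L^2_yH$.

It remains to see this growth on the direction field. We have
$$\partial_\tau w+k\cdot v\,\partial_yw=(A+B(u))w+B(\cJ_f-u)f,$$
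and $f$ is bounded in $L^\infty_yH$ up to time $\tau_*$. The operator $A+B(u)$ is dissipative in $L^2(\bM_u^{-1}d\alpha)$, and Young's inequality gives
$$\frac d{d\tau}\iint|w|^2\bM_u^{-1}\,d\alpha\,dy\le C\|\cJ_f-u\|_{L^2_y}^2 .$$
Fix $N$ large and integrate over $[\tau_*-N,\tau_*]$. At some time in this interval, $\|\cJ_f-u\|_{L^2}\ge\eta$, with $\eta>0$ independent of $a$ and $j$.

\medskip\noindent
{\em Proof of (ii).} Take $u=\mathbf e_n$ and $k_*$ small. The mode \eqref{bend} is unstable. Its spectral projection does not annihilate $\psi_1$, since at $k=0$ it fixes $\psi_1$. As $\bM_{u[a\cos y]}=\bM_u+a\beta v_1\bM_u\cos y+O(a^2)$ in $\mathcal H$, the argument of (i) applies.

\medskip\noindent
{\em Proof of (iii).} For $R=0$, two solutions which coincide initially for $|x_n-y|\le b$ coincide at time $t$ for $|x_n-y|\le b-t$. This follows from the $L^2_xH$ energy estimate for their difference on the shrinking slab. Indeed, $|v_n|\le1$, and the nonlinearity is pointwise in $x$ and locally Lipschitz from $H$ to $V'$.

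Let $\chi$ be supported in $[-2,2]$, equal to $1$ on $[-1,1]$, and belong to every Gevrey class of order greater than one. Such a function exists by the Denjoy--Carleman theorem. Let $j_l=\lceil\exp(8^l)\rceil$ and $a_l=e^{-j_l/\log j_l}$. We define
$$\vartheta(x_n)=\sum_{l\ge3}a_l\,\chi\big(4^l(x_n-2^{-l})\big)\cos(j_lx_n),$$
extended periodically. The terms have disjoint supports. We have $4^l\le\log j_l$, and $a_l\le C_se^{-j_l^{1/s}}$ for each $s>1$. By the Leibniz formula, $\vartheta$ belongs to every Gevrey class of order greater than one.

Take $\eps_l=k_*/j_l$, and suppose that the solutions exist on $[0,T]$. The solution given by (ii), with $j=j_l$ and $a=a_l$, has the same initial datum for $|x_n-2^{-l}|\le4^{-l}$. It deviates from $\mathbf e_n$ at a time $t_l\le C8^{-l}$. For large $l$, the two solutions coincide at time $t_l$ for $|x_n-2^{-l}|\le4^{-l}/2$, and this interval contains a full period $2\pi/j_l$.

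Hence there are points $(t_l,x^l)\to(0,0)$ with $|\cJ_{f^{\eps_l}}(t_l,x^l)-\mathbf e_n|\ge\eta$. A uniform limit of $\cJ_{f^\eps}$ would be continuous and equal to $\mathbf e_n$ at $(0,0)$, which is impossible. \hfill$\blacksquare$

\section{Stable and unstable parameters}\label{sec:param}

We now prove Theorem \ref{thm:param}. Its last assertion follows from \eqref{mu}. The two stability statements are proved by contradiction, along sequences whose index we omit. In both, an eigenfunction with $\|h\|=1$ is decomposed as
$$h=a+b\cdot\psi+g,\qquad a\in\mathbb C,\quad b\in\mathbb C^{n-1},\quad g\perp\psi_0,\dots,\psi_{n-1}.$$

\subsection{Large sensing radius}

If (i) is false, there are $R\to\infty$, $k\ne0$ and eigenvalues with $\re z\ge-o(1)\min(1,|k|^2)$. By Lemma \ref{lem:comp}, we may assume that $z$, $k$, $m(k)$ and $h$ converge.

Suppose that the limit of $k$ is not zero. Then $m(k)\to0$, and the limits satisfy $(z+ik\cdot v+\cF)h=0$ with $\re z\ge0$. Thus $\nabla_\kappa h=0$. Taking the even part in $\kappa$ gives $(z+ik\cdot v)h=0$, so $h=0$, which is absurd. Therefore $k\to0$, and $z\to0$ by Lemma \ref{lem:ker}.

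Put $\theta=1-m(k)\in(0,2)$. Since $\theta\ge c\min(1,R^2|k|^2)$, we have $\theta/|k|^2\to\infty$. With $\phi=z+ik\cdot v$ and $q=g+\theta b\cdot\psi$, the equation reads $\phi h=-\cF q$. So $\phi h$ has zero mean, $q=-G(\phi h)$, and $\|g\|\le\|q\|\le C(|z|+|k|)$. Let $y=(a,b)$, so that $|y|\to1$. Testing against $a+b\cdot\zeta$, we find
\begin{equation}\label{testR}
z|y|^2+i\,\bar y\cdot\sA(k)y+\Gamma^{-1}\theta|b|^2+\la\phi g,a+b\cdot\zeta\ra=0 .
\end{equation}
As $\re z\ge-o(|k|^2)$, this first gives $|z|\le C|k|$. Its real part then gives $\theta|b|^2\le C|k|^2$. Thus $b\to0$, and we may choose the phase of $h$ so that $a\to1$.

Since $\phi h$ has zero mean, it follows that $q=-iG(k\cdot v')+o(|k|)$, where $v'=v-c_1u$. By parity,
$$\theta b=-ic_0\Gamma k_\perp+o(|k|),\qquad\la\phi g,a+b\cdot\zeta\ra=k_n^2\la Gv_n',v_n'\ra+o(|k|^2).$$
We use \eqref{pos} and $\theta|b|^2\ge|\theta b|^2/2$ in the real part of \eqref{testR}. This gives $\re z\le-c|k|^2$, a contradiction. \hfill$\blacksquare$

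\subsection{The local model with strong damping and large noise}

The condition in (ii) means that $\beta\le1/C_n$ and $\gamma^2\ge C_n$. If (ii) is false, there are $\beta\to0$, $\gamma\to\infty$, $k\ne0$ and eigenvalues with
\begin{equation}\label{contra}
\gamma\re z\ge-o(1)\min(1,\gamma^2|k|^2).
\end{equation}
Here all constants depend only on $n$. Put
$$\phi=\gamma(z+ik\cdot v),\qquad\lambda=\gamma(|z|+|k|),\qquad\cD=\gamma\|\nabla_\kappa g\| .$$
The equation is $\phi h+\gamma\cF g=0$. Let $h_0$, $g_0$, $\mathsf j$ and $\mathsf s$ be the Gaussian averages in $\kappa$ of $h$, $g$, $\gamma\kappa g$ and $(\kappa\otimes\kappa-P_{v^\perp})g$. By Gaussian integration by parts and the Gaussian Poincar\'e inequality,
$$\|\mathsf j\|\le\cD,\qquad\|\mathsf s\|+\|g-g_0\|\le C\cD/\gamma .$$
We test the equation against $\chi(v)$, against $\kappa\cdot Y(v)$ with $Y$ tangent, and against $h$. With $\operatorname{div}_\beta Y=\operatorname{div}Y+\beta u\cdot Y$, we get
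\begin{align}
\la\phi h_0,\chi\ra&=\la\mathsf j,\nabla\chi\ra,\label{m0}\\
\la g_0,\operatorname{div}_\beta Y\ra&=\la(1+\gamma^{-2}\phi)\mathsf j,Y\ra-\la\mathsf s,\nabla Y\ra,\label{m1}\\
\gamma\re z+\cD^2&=\re\la\mathsf j,\nabla(b\cdot\psi)\ra\le C|b|\cD .\label{m2}
\end{align}

\noindent{\em Case 1: $\lambda\to\infty$.} By \eqref{m2}, $\cD\le C|b|+o(1)$ is bounded. Along a subsequence, $\phi/\lambda$ converges to a nonzero affine function, which is nonzero almost everywhere on the sphere. So \eqref{m0} gives $h_0\rightharpoonup0$. Hence $a$, $b$ and $\cD$ tend to zero. We shall show that $\|g_0\|\to0$, which contradicts $\|h\|=1$.

Around each point of the sphere, choose the geodesic ball $\cB$ whose radius $\varrho$ satisfies $\varrho\max_\cB|\phi|=1$. For large $\lambda$, we have $\varrho<1$. Let $\chi_\cB\ge0$ be a fixed bump function rescaled to $\cB$. Then
$$|\nabla(\chi_\cB\phi)|\le C\varrho^{-2},\qquad\int\chi_\cB|\phi|^2\ge c\varrho^{-2}|\cB| .$$
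This is the equivalence of norms on a finite-dimensional space, and it is uniform in $\varrho$. Indeed, in the coordinates $(\varrho y,\sqrt{1-\varrho^2|y|^2})$, the affine functions have the basis $1$, $y_i$, $(1-\sqrt{1-\varrho^2|y|^2})/\varrho^2$. As $\varrho\to0$, this basis converges smoothly to $1$, $y_i$, $|y|^2/2$.

Let $\bar g$ be the mean of $g_0$ on $\cB$ for the weight $e^{\beta v_n}$. By Bogovski\u\i's theorem \cite[Section III.3]{Galdi} and rescaling, there is $Y\in H^1_0(\cB)$ with
$$\operatorname{div}_\beta Y=g_0-\bar g,\qquad\|\nabla Y\|+\varrho^{-1}\|Y\|\le C\|g_0-\bar g\|_{L^2(\cB)} .$$
Then \eqref{m1} gives $\|g_0-\bar g\|_{L^2(\cB)}\le C(\|\mathsf j\|_{L^2(\cB)}+\|\mathsf s\|_{L^2(\cB)})$. Next, \eqref{m0} with $\chi=\chi_\cB\phi$ gives
$$|\bar g|\,|\cB|^{1/2}\le C\big(\|\mathsf j\|_{L^2(\cB)}+\|g_0-\bar g\|_{L^2(\cB)}+\|a+b\cdot\psi\|_{L^2(\cB)}\big).$$
By Besicovitch's theorem, a subfamily of these balls covers the sphere with bounded overlap. Summing the squares yields $\|g_0\|\le C(\cD+|a|+|b|)\to0$.

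\medskip\noindent{\em Case 2: $\lambda$ is bounded.} Apply \eqref{m1} with $Y=\nabla\chi$, where $\operatorname{div}_\beta\nabla\chi=g_0$. This gives $\|g\|\le C\cD$. Apply \eqref{m0} with $\chi=\phi\,(a+b\cdot\psi)$, a polynomial of degree at most two. This gives $\|\phi\,(a+b\cdot\psi)\|\le C\cD$. A product of two nonzero affine functions is not identically zero on the sphere. By compactness, $\lambda(|a|+|b|)\le C\cD$, and therefore $\lambda\le C\cD$.

We next show that $\omega_i=\zeta_i-\psi_i$ tends to zero in norm. By \eqref{Tformulas},
$$\cF^*\Big(v_1+\frac{\kappa_1}\gamma-\frac{(|\kappa|^2-n+1)v_1}{2\gamma^2}\Big)=\frac1\gamma\Big((n-1)v_1+O(\beta+\gamma^{-1})\Big).$$
Since $\|G\|\le C\gamma$ by \eqref{Gbound}, we get $(n-1)\gamma^{-1}G^*v_1=v_1+o(1)$. The claim follows from $\la\zeta_1,\psi_1\ra=1$.

Finally, test the equation against $g+a+b\cdot\zeta=h+b\cdot\omega$. As $\la\cF g,\zeta_i\ra=0$, we find
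$$\gamma\re z+\cD^2=-\re\la\phi h,b\cdot\omega\ra .$$
Each $\omega_i$ is orthogonal to all affine functions of $v$. By parity, $\la\phi\,(a+b\cdot\psi),b\cdot\omega\ra$ therefore equals $i\gamma k_n|b|^2\la v_n\psi_1,\omega_1\ra$, which is purely imaginary. So the right-hand side is at most $C\lambda\|g\|\|\omega\|=o(\cD^2)$. We obtain $\gamma\re z\le-c\lambda^2\le-c\gamma^2|k|^2$, which contradicts \eqref{contra}. \hfill$\blacksquare$

\subsection{The bend viscosity at small noise}

We prove (iii). Here $s=\sqrt\nu$ is fixed, $\beta\to\infty$ and $\gamma=s\sqrt\beta$. By \eqref{Gbound}, $\hat G=\sqrt\beta\,G$ is uniformly bounded. Introduce
$$w=\sqrt\beta\,(v_1,\dots,v_{n-1}),\qquad y=(\kappa_1,\dots,\kappa_{n-1}).$$
Under $\bM_u$, the variables $\beta(1-v_n)$ and $|\kappa|$ have bounded moments of all orders. The moments of $(w,y)$ converge to those of a standard Gaussian vector, whose expectation we denote by $\mathbb E$. Below, $O(1/\beta)$ is meant in $L^2(\bM_ud\alpha)$.

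By \eqref{Tformulas}, $\cT w=\sqrt\beta\,y$ and $\cT y=-\sqrt\beta\,(v_n+|\kappa|^2/\beta)w$. Also $\nabla_\kappa y_i\cdot\nabla_\kappa y_j=\delta_{ij}-w_iw_j/\beta$. Thus, for every polynomial $\chi(w,y)$,
$$\beta^{-1/2}(\pm\cT+\gamma\cN)\chi=\mathcal K_\pm\chi+O(1/\beta),\qquad\mathcal K_\pm=\pm(y\cdot\nabla_w-w\cdot\nabla_y)+s(-\Delta_y+y\cdot\nabla_y).$$
For odd $\chi$, it follows that $\hat G\mathcal K_+\chi=\chi+O(1/\beta)$ and $\hat G^*\mathcal K_-\chi=\chi+O(1/\beta)$. Since $\mathcal K_\pm(sw_1\mp y_1)=w_1$,
$$\hat Gw_1=sw_1-y_1+O(1/\beta),\qquad\hat G^*w_1=sw_1+y_1+O(1/\beta).$$

Let $\hat a=2\beta(c_2-v_n)$. Since $2\beta(1-v_n)=|w|^2+\beta(1-v_n)^2$, we have $\hat a=|w|^2-m_\beta+O(1/\beta)$ in every $L^p$, $p<\infty$, where $m_\beta=2\beta(1-c_2)$. The definition of $c_2$ reads $\la\hat aw_1,\hat G^*w_1\ra=0$. It gives $m_\beta\to\mathbb E(|w|^2w_1^2)=n+1$. In particular $\|\hat a\|_\infty\le C\beta$. Formula \eqref{mu} becomes
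\begin{equation}\label{muscaled}
4\beta^{5/2}\mu_0=\frac{\la\hat a\,\hat G(\hat aw_1),\hat G^*w_1\ra}{\la w_1,\hat G^*w_1\ra},
\end{equation}
and the denominator tends to $s$.

To compute the numerator, consider the Hermite polynomials
$$W_0=(|w|^2-n-1)w_1,\qquad W_1=\tfrac13\big((|w|^2-n-1)y_1+2(w\cdot y)w_1\big).$$
Let $W_3$ and $W_2$ be obtained from $W_0$ and $W_1$ by exchanging $w$ and $y$. Differentiation gives
$$\mathcal K_+W_j=(3-j)W_{j+1}-jW_{j-1}+jsW_j .$$
So $\chi=\sum x_jW_j$ solves $\mathcal K_+\chi=W_0$ if and only if
$$x_1=-1,\qquad3x_0+sx_1-2x_2=0,\qquad2x_1+2sx_2-3x_3=0,\qquad x_2+3sx_3=0 .$$
This system has a unique solution, with $x_0=\frac13\big(s+\frac{4s}{1+2s^2}\big)$. Therefore
$$\hat G(\hat aw_1)=\chi+(n+1-m_\beta)(sw_1-y_1)+O(1/\beta).$$
In the numerator of \eqref{muscaled}, the product of the two remainders contributes at most $C\|\hat a\|_\infty\beta^{-2}\to0$. So the numerator tends to $\mathbb E[(|w|^2-n-1)(sw_1+y_1)\chi]$. For $j=0,1,2,3$, the values of $\mathbb E[(|w|^2-n-1)(sw_1+y_1)W_j]$ are $2(n+1)s$, $2(n+1)/3$, $0$ and $0$. The limit is thus
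$$2(n+1)\Big(sx_0-\frac13\Big)=\frac{2(n+1)}3\cdot\frac{2\nu^2+3\nu-1}{1+2\nu}.$$
Dividing by $4s$ gives \eqref{lownoise}. \hfill$\blacksquare$

\subsection{The bend viscosity at weak damping}

We prove (iv). Now $\beta$ is fixed and $\gamma\to0$. Call a function odd if it changes sign when the components of $v$ and $\kappa$ orthogonal to $u$ are reversed. We claim that for $n\ge3$,
\begin{equation}\label{ergodic}
\gamma GF\to0\quad\text{and}\quad\gamma G^*F\to0\qquad\text{for every odd }F\in L^2(\bM_ud\alpha).
\end{equation}
By \eqref{Gbound}, $\gamma G$ is bounded. If $\chi$ is an odd test function, then $\gamma G\cT\chi=\gamma\chi-\gamma^2G\cN\chi\to0$, and similarly for $G^*$. It thus suffices to show that an odd function which is invariant under the flow of $\cT$ vanishes almost everywhere.

This flow is the spherical pendulum. Almost every orbit lies in the three-dimensional space spanned by $u$, $v$ and $\kappa$, on a Liouville two-torus which is invariant under rotations about $u$ \cite{CB}. The ratio of the two frequencies is analytic on the connected set of regular values with positive angular momentum. It is not constant, since it tends to $\sqrt{1+3\cos^2\vartheta}$ at the conical motion of angle $\vartheta$. Hence the flow is ergodic on almost every torus. An invariant function is constant on almost every torus, so it is unchanged by the half-turn about $u$. If it is odd, it vanishes. This proves \eqref{ergodic}.

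The energy $\mathsf h=|\kappa|^2/2-\beta v_n$ satisfies $\cT\mathsf h=0$. Put $\eta_0=\frac13(\kappa_1-2\mathsf h\Omega/\beta)$ and $\eta=\eta_0-c_2\Omega$. From \eqref{Tformulas}, $\cT\eta_0=-\beta v_nv_1$. As $\cN\Omega=\Omega$, we obtain
$$\beta G^*v_1=\Omega-\gamma G^*\Omega,\qquad-\beta G\big((v_n-c_2)v_1\big)=\eta-\gamma G\cN\eta .$$
By the definition of $c_2$, the left-hand side of the second identity is orthogonal to $v_1$. So is $\eta$, which is odd in $\kappa$. Hence $\la\cN\eta,G^*v_1\ra=0$. By \eqref{ergodic}, $c_2\to\bar c=\la\eta_0,\Omega\ra/\|\Omega\|^2$. Then \eqref{mu} and \eqref{ergodic} give
$$\beta^2c_0^2\Gamma\mu_0\longrightarrow-\la(v_n-\bar c)(\eta_0-\bar c\,\Omega),\Omega\ra .$$

Conditionally on $v_n=x$, the averages of $\Omega^2$, $\kappa_1\Omega$ and $|\kappa|^2\Omega^2$ are respectively
$$\varpi(x)=\frac{1+(n-2)x^2}{n-1},\qquad x,\qquad(n+1)\varpi(x).$$
The conditional average of $\eta_0\Omega$ is therefore
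$$\frac{\varpi(x)}3\Big(\varphi(x)-\frac{n+1}\beta\Big),\qquad\varphi(x)=2x+\frac x{\varpi(x)} .$$
So the limit above equals $-\frac13\|\Omega\|^2$ times the covariance of $v_n$ and $\varphi(v_n)$, for the probability measure proportional to $\Omega^2\bM_ud\alpha$. With $t=(n-2)x^2$,
$$\varphi'(x)=2+(n-1)\frac{1-t}{(1+t)^2}\ge2-\frac{n-1}8,$$
with equality only at $t=3$. For $n\le17$, $\varphi$ is strictly increasing, so the covariance is positive. Thus $\mu_0<0$ for small $\gamma$, that is, for small $\nu=\gamma^2/\beta$. \hfill$\blacksquare$

\section{Conclusion and perspectives}\label{sec:conc}

We have shown that the SOH system describes the KCC model at large scales for analytic data over short times, whatever the parameters. For smooth data, the description is valid if the uniform flock is strictly stable, and it breaks down if the flock is unstable. The instabilities that we exhibit come from a negative viscosity. They cannot be seen on the SOH system, which is hyperbolic for all parameters. They disappear when the sensing radius is large.

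Some questions remain open. We do not treat the borderline case, in which neither (S) nor (U) holds. Nor do we determine the full stability region. In particular, at small noise and for $\nu>\nu_*$, we know that $\mu_0>0$, but we have not excluded other unstable modes of the local model. It would also be interesting to describe the state reached after the instability saturates, and to extend the analysis to the non-normalized model and to the particle system.

\appendix
\section{Proof of the bound \eqref{Gbound}}\label{app}

The argument follows the hypocoercivity method of \cite{DMS}. Constants depend only on $n$. Let $\Delta_\beta=\operatorname{div}_\beta\nabla$ on the sphere, and let $\lambda_\beta$ be its spectral gap.

\medskip\noindent{\em Step 1: $\lambda_\beta\ge c(1+\beta)$.} For bounded $\beta$, this follows by comparison with the uniform measure. For large $\beta$, we use the Lyapunov function method of \cite{BBCG}. With $W=e^{-\beta v_n/2}$ and $\chi$ real,
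$$\|\nabla\chi\|^2\ge\Big\la-\frac{\Delta_\beta W}W\chi,\chi\Big\ra,\qquad-\frac{\Delta_\beta W}W=\frac{\beta^2}4(1-v_n^2)-\frac{(n-1)\beta}2v_n .$$
The last function is at least $\beta/4$ outside a cap of radius $C\beta^{-1/2}$ centered at $u$. It is at least $-C\beta$ inside this cap. There, the weight is comparable to a constant, so the Poincar\'e inequality holds with constant $C/\beta$. Applying these bounds to $\chi$ minus its mean on the cap proves the claim.

\medskip\noindent{\em Step 2.} Let $\cF h=F$, where $h$ has zero mean, and let $h_0$ be the Gaussian average of $h$ in $\kappa$. Then
$$\gamma\|\nabla_\kappa h\|^2\le\|F\|\|h\|,\qquad\|h-h_0\|\le\|\nabla_\kappa h\| .$$
Solve $-\Delta_\beta\chi=h_0$. We have $\|\nabla\chi\|\le\lambda_\beta^{-1/2}\|h_0\|$. By Bochner's formula and Step 1,
$$\|\nabla^2\chi\|^2\le\|h_0\|^2+\beta\|\nabla\chi\|^2\le C\|h_0\|^2 .$$
Now test the equation against $\cT\chi=\kappa\cdot\nabla\chi$. Since $\cT^2\chi=-h_0+(\kappa\otimes\kappa-P_{v^\perp}):\nabla^2\chi$, we obtain
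$$\|h_0\|\le C\|h-h_0\|+\lambda_\beta^{-1/2}\big(\gamma\|\nabla_\kappa h\|+\|F\|\big).$$
Therefore
$$\|h\|\le C\big(1+\gamma\lambda_\beta^{-1/2}\big)\big(\|F\|\|h\|/\gamma\big)^{1/2}+\lambda_\beta^{-1/2}\|F\| .$$
Young's inequality gives $\|h\|\le C(\gamma^{-1}+\gamma/\lambda_\beta)\|F\|$, which is \eqref{Gbound}. \hfill$\blacksquare$

\end{document}
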